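\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Os}{O_{\ast}}

\begin{document}

\title{What Does the Pooled Mean Group Estimator Estimate?\\ Joint Asymptotics with Common and Heterogeneous Long-Run Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pooled mean group (PMG) estimator is studied in Gaussian cointegrated panels with $k$ regressors, as the number of units $n$ and of periods $T$ diverge jointly. With a common long-run coefficient and first-order dynamics, its bias is derived in closed form, and a corrected estimator is shown to be asymptotically normal when $n=o(T^{3})$. With heterogeneous long-run coefficients, PMG does not in general estimate their mean. If $n$ grows faster than $T^{\min(k/2,1)}$, it converges to a weighted mode of their distribution when $k\le 2$, and to the maximizer of an inverse-square potential when $k\ge3$. Below this threshold it is determined by a bounded number of units, those with the strongest error correction. With one regressor and $n$ of the order of $T$, it is asymptotically normal around the mode at the rate $T^{1/8}(\log T)^{1/4}$, against $T^{3/2}$ under homogeneity, and the coverage of conventional confidence intervals tends to zero for every target.
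\end{abstract}

\section{Introduction}

Long-run relationships are routinely estimated from panels of countries, regions or industries whose short-run dynamics differ. A standard tool is the pooled mean group (PMG) estimator of Pesaran, Shin and Smith (1999), which maximizes the Gaussian likelihood of unit-specific error-correction regressions subject to a common vector of long-run coefficients. Its theory rests on two premises: the number of units, $n$, is fixed as the number of periods, $T$, grows, and the long-run coefficients are exactly the same in all units. In applications $n$ is often as large as $T$, and exact homogeneity is doubtful.

Both premises have been relaxed for other estimators. Under heterogeneity, Pesaran and Smith (1995) show that dynamic fixed effects estimators are inconsistent while the mean group estimator recovers the mean coefficient, and Phillips and Moon (1999) show that pooled least squares converges to a long-run average coefficient at the rate $\sqrt n$. Ng and Gospodinov (2026) obtain the same rate for cross-section estimators. Under homogeneity, joint limit theory for $n=o(T^2)$ is available for the pooled Bewley and pooled minimum eigenvalue estimators of Chudik, Pesaran and Smith (2023a, 2025). The theory of PMG, and of its system version (Chudik, Pesaran and Smith, 2023b), still requires $T$ to be large relative to $n$, and we know of no result that says what PMG converges to when the long-run coefficients differ. In this paper we supply the joint limit theory and identify the limit.

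We consider Gaussian panels with $k$ integrated regressors and independent units, and let $n,T\to\infty$ with $n=\Theta(T^\theta)$, meaning that $n/T^\theta$ is bounded away from zero and infinity for some $\theta>0$. All results concern the global maximizer of the likelihood. With a common long-run coefficient and first-order dynamics, the conventional limit theory is valid for $\theta<2$, and in general no further. We derive the bias in closed form, and removing it extends the range to $\theta<3$.

Under heterogeneity the behavior of PMG is very different from that of pooled least squares. A unit whose own coefficient is far from a trial value is fitted by setting its speed of adjustment near zero, and it then has almost no influence on the estimate. Each unit therefore adds to the likelihood a bump of width $T^{-1/2}$, centered on its own coefficient, and PMG acts like the kernel mode estimator of Parzen (1962). If some coefficient values have positive probability, PMG selects the one with the largest weighted probability. If the coefficients have a density, there is a threshold at $\theta_k=\min(k/2,1)$. Above it, PMG converges to a weighted mode when $k\le2$, and to the maximizer of an inverse-square potential when $k\ge3$. Below it, the estimate is determined by $\lfloor k/(k-2\theta)\rfloor$ units with the strongest error correction, however unrepresentative they are.

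The consequences for inference are serious. With one regressor and heterogeneity that is independent of the short-run dynamics, PMG is asymptotically normal around the mode, but at the rate $(n\log T/\sqrt T)^{1/4}$. Its precision thus falls as $T$ rises relative to $n$. The conventional standard errors do not reflect this, and the resulting intervals have limiting coverage zero for the mean, the mode, or any other non-random target.

The paper proceeds as follows. Section \ref{S2} sets out the model and the asymptotic results. Section \ref{S3} works through an example, which also shows that the threshold is sharp. Section \ref{S4} concludes. Proofs are in Appendix A.

\section{PMG estimator of long-run relationships}\label{S2}

Let $x_{it}$ be a $k\times1$ vector, and consider
\begin{equation}
y_{it}=\mu_i+\beta_i'x_{it}+\xi_{it},\qquad \Delta x_{it}=u_{it},\label{model}
\end{equation}
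for $i=1,\dots,n$ and $t=1,\dots,T$. The observations needed to form lags are available, and $\mu_i$ and $x_{i0}$ are unrestricted. For a fixed lag order $p\ge1$ and a trial value $b$, PMG regresses $\Delta y_{it}$ on $y_{i,t-1}-b'x_{i,t-1}$, an intercept, and
\[
w_{it}=(\Delta x_{it}',\dots,\Delta x_{i,t-p+1}',\Delta y_{i,t-1},\dots,\Delta y_{i,t-p+1})'.
\]
We write $K$ for positive finite constants that do not depend on $i$, $n$ or $T$, and $|\cdot|$ for the Euclidean or spectral norm.

\begin{assumption}\label{A1}
\textbf{(Short-run dynamics)} The triples $(\beta_i,\eta_i,\{\varepsilon_{it}\})$ are IID over $i$ and have independent components, with $\varepsilon_{it}\sim IIDN(0,I_{k+1})$, and
\[
\zeta_{it}=(u_{it}',\xi_{it})'=\sum_{j=0}^\infty A_j(\beta_i,\eta_i)\varepsilon_{i,t-j}.
\]
The matrices $A_j(\beta,\eta)$ are continuous in $\beta$, and $|A_j|\le K\varrho^j$ for some $\varrho<1$. Given $(\beta_i,\eta_i)$, the eigenvalues of the spectral density of $\zeta_{it}$ are at least $1/K$ at all frequencies.
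\end{assumption}

Given $(\beta_i,\eta_i)$, let $z_{it}^\circ$ and $e_{it}^\circ$ be the errors in the population projections of $\xi_{i,t-1}$ and $\Delta\xi_{it}$ on $w_{it}$. Denote their variances by $s_i^2$ and $\sigma_{ei}^2$ and their correlation by $\rho_i$. We measure the strength of error correction by
\[
h_i=-\log(1-\rho_i^2),
\]
and write $\Omega_i$ for the long-run covariance matrix of $u_{it}$.

\begin{assumption}\label{A2}
\textbf{(Error correction and parameter space)} $\rho_i^2\ge1/K$, and the support of $\beta_i$ lies in the interior of a compact convex set $\B$.
\end{assumption}

\begin{remark}\label{R1}
The leading example is the autoregressive distributed lag (ARDL) model
\begin{equation}
\Delta y_{it}=-\alpha_i(y_{i,t-1}-\mu_i-\beta_i'x_{i,t-1})+\delta_i'\Delta x_{it}+v_{it},\label{ardl}
\end{equation}
with $p=1$ and stationary $\xi_{it}$, where $u_{it}\sim IIDN(0,\Sigma_i)$ and $v_{it}\sim IIDN(0,\sigma_i^2)$ are independent, $|1-\alpha_i|\le\varrho$, $|\delta_i|\le K$, and $\sigma_i^2$ and the eigenvalues of $\Sigma_i$ lie in $[1/K,K]$. With $\gamma_i=\delta_i-\beta_i$,
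\[
s_i^2=\frac{\sigma_i^2+\gamma_i'\Sigma_i\gamma_i}{1-(1-\alpha_i)^2},\qquad \rho_i^2=\frac{\alpha_i^2s_i^2}{\alpha_i^2s_i^2+\sigma_i^2}.
\]
\end{remark}

\begin{remark}
Assumption \ref{A1} permits feedback from $y$ to $x$ and dependence between the long-run and short-run parameters, and it does not require the lag order to be correct. It excludes drifts in $x_{it}$ and dependence across units.
\end{remark}

Let $RSS_i(b)$ be the residual sum of squares of the regression for unit $i$, and $RSS_i^0$ its value when $y_{i,t-1}-b'x_{i,t-1}$ is omitted. Up to a constant, the concentrated log-likelihood is $(T/2)Q(b)$, where
\[
Q(b)=\sum_{i=1}^n\ell_i(b),\qquad \ell_i(b)=\log\frac{RSS_i^0}{RSS_i(b)}.
\]
The PMG estimator $\hat\beta$ maximizes $Q$ over $\B$, with ties broken lexicographically. Its variance is conventionally estimated by $\hat I^{-1}$, where
\begin{equation}
\hat I=\sum_{i=1}^n\frac{\hat\alpha_i^2}{\hat\sigma_i^2}X_i'X_i.\label{info}
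\end{equation}
Here $-\hat\alpha_i$ is the coefficient on $y_{i,t-1}-\hat\beta'x_{i,t-1}$, $\hat\sigma_i^2=RSS_i(\hat\beta)/T$, and $X_i$ is the $T\times k$ matrix of residuals from regressing $x_{i,t-1}$ on an intercept and $w_{it}$.

Apart from a constant, $-\ell_i(b)$ is the logarithm of the limited information maximum likelihood variance ratio for the Bewley (1979) form of the regression. It is thus the logarithm of a ratio of two quadratic forms in $(1,b')'$. Lemma \ref{Lunit} uses this to show that, uniformly in $b$ and with an error of order $T^{-1/2}$,
\begin{equation}
\ell_i(b)\approx\kappa_i\big(\sqrt T(\beta_i-b)\big),\qquad \kappa_i(c)=\log\frac{s_i^2+c'W_ic}{(1-\rho_i^2)s_i^2+c'W_ic},\label{kernel}
\end{equation}
where $W_i=\Omega_i^{1/2}\big(\int_0^1\tilde B_i\tilde B_i'\big)\Omega_i^{1/2}$, and $\tilde B_i$ is a demeaned $k$-dimensional standard Brownian motion, independent of $(\beta_i,\eta_i)$. The random kernel $\kappa_i$ has height $h_i$ and tails of order $|c|^{-2}$.

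\subsection{Asymptotic results with a common long-run coefficient}

\begin{assumption}\label{A3}
\textbf{(Homogeneity)} The data are generated by (\ref{ardl}) under the conditions of Remark \ref{R1}, and $\beta_i=\beta$ for all $i$.
\end{assumption}

Define
\[
H=E\left(\frac{\alpha_i^2\Sigma_i}{6\sigma_i^2}\right),\qquad \Gamma=E\left[\frac{(1-\alpha_i)\Sigma_i\gamma_i}{\sigma_i^2+\gamma_i'\Sigma_i\gamma_i}\right].
\]
All the kernels in (\ref{kernel}) now peak at $\beta$, which places the global maximizer near $\beta$. Expanding the first-order condition gives
\begin{equation}
T(\hat\beta-\beta)=\left[H^{-1}+O_p(T^{-1/2}+n^{-1/2})\right]\frac1n\sum_{i=1}^n\psi_i,\qquad \psi_i=\tfrac12\nabla\ell_i(\beta).\label{expand}
\end{equation}
As Chudik, Pesaran and Smith (2023a) do for their linear estimator, we separate the sum into a centered part and its mean. The former obeys a central limit theorem, and Lemma \ref{Lscore} shows that $E\psi_i=\Gamma/T+O(T^{-3/2})$. This suggests the corrected estimator
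\[
\tilde\beta=\hat\beta-\hat I^{-1}\sum_{i=1}^n\frac{(1-\hat\alpha_i)\hat\Sigma_i\hat\gamma_i}{\hat\sigma_i^2+\hat\gamma_i'\hat\Sigma_i\hat\gamma_i},\qquad \hat\gamma_i=\hat\delta_i-\hat\beta,
\]
where $\hat\delta_i$ is the estimated coefficient on $\Delta x_{it}$ and $\hat\Sigma_i$ is the sample covariance matrix of $\Delta x_{it}$.

\begin{theorem}\label{T1}
Suppose Assumptions \ref{A1}--\ref{A3} hold and $n=\Theta(T^\theta)$, $\theta>0$. Then $\hat I/(nT^2)\to_pH$, and
\[
\hat\beta-\beta=\frac{Z_{nT}}{T\sqrt n}+\frac{H^{-1}\Gamma}{T^2}+O_p(T^{-5/2}),\qquad Z_{nT}\to_dN(0,H^{-1}).
\]
Hence $T\sqrt n(\hat\beta-\beta)\to_dN(0,H^{-1})$ if $\theta<2$, and, when $\Gamma\ne0$, only if $\theta<2$. Moreover, $T\sqrt n(\tilde\beta-\beta)\to_dN(0,H^{-1})$ if $\theta<3$.
\end{theorem}

\subsection{Asymptotic results with heterogeneous long-run coefficients}

We return to the general model (\ref{model}). By (\ref{kernel}), $Q(b)/n$ asymptotically counts only the units with $\beta_i=b$, giving each the weight $h_i$. Let $\M_0(b)=E[h_i1\{\beta_i=b\}]$.

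\begin{theorem}\label{T2}
Suppose Assumptions \ref{A1}--\ref{A2} hold, $n=\Theta(T^\theta)$ with $\theta>0$, and $\M_0$ has a unique maximizer $b_0$. Then $\hat\beta\to_pb_0$.
\end{theorem}

For example, if one percent of the units share a coefficient and the other coefficients are continuously distributed, PMG converges to the coefficient of that one percent. When there are no atoms $\M_0$ vanishes, and a finer normalization is needed.

\begin{assumption}\label{A4}
\textbf{(Continuous heterogeneity)} $\beta_i$ has a density $f$ that is continuous on $\mathbb R^k$.
\end{assumption}

The integral of $|c|^{-2}$ over large $c$ converges if $k=1$, diverges logarithmically if $k=2$, and diverges polynomially if $k\ge3$. Accordingly, Lemma \ref{Lmean} shows that $E\ell_i(b)/a_T\to\M_k(b)$, where $a_T$ equals $T^{-1/2}$, $T^{-1}\log T$ and $T^{-1}$ in the three cases, and
\begin{align*}
\M_1(b)&=2\pi f(b)\,E\Big[s_i\big(1-\sqrt{1-\rho_i^2}\big)W_i^{-1/2}\,\Big|\,\beta_i=b\Big],\\
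\M_2(b)&=\pi f(b)\,E\big[\rho_i^2s_i^2(\det W_i)^{-1/2}\,\big|\,\beta_i=b\big],\\
\M_k(b)&=E\left[\frac{\{\rho_i\sigma_{ei}s_i+(\beta_i-b)'F_i\}^2}{\sigma_{ei}^2(\beta_i-b)'W_i(\beta_i-b)}\right],\qquad k\ge3.
\end{align*}
Here $F_i=\Omega_i^{1/2}\int_0^1\tilde B_i\,dB_{ei}+\sum_{j\ge1}E(u_{i,t-j}e_{it}^\circ\mid\beta_i,\eta_i)$, and $(\Omega_i^{1/2}B_i,B_{ei})$ is the Brownian limit of the partial sums of $(u_{it},e_{it}^\circ)$. The criterion follows its expectation once $na_T$ is large enough (Lemma \ref{Lconc}), which yields the threshold $\theta_k=\min(k/2,1)$.

\begin{theorem}\label{T3}
Suppose Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold and $n=\Theta(T^\theta)$, where either $\theta>\theta_k$, or $k=2$ and $\theta=1$. Then $\M_k$ is continuous,
\[
\sup_{b\in\B}\left|\frac{Q(b)}{na_T}-\M_k(b)\right|\to_p0,
\]
and the distance from $\hat\beta$ to the set of maximizers of $\M_k$ over $\B$ tends to zero in probability.
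\end{theorem}

\begin{remark}
If $k\le2$ and the law of $\zeta_{it}$ does not depend on $\beta_i$, then $\M_k$ is proportional to $f$, and PMG estimates the mode of the long-run coefficients.
\end{remark}

Below the threshold the bumps rarely overlap, and the likelihood is maximized at a small cluster of units. Let $\bar h$ be the essential supremum of $h_i$, and let $\B^*$ be the set of $b$ for which $(b,\bar h)$ belongs to the support of $(\beta_i,h_i)$.

\begin{theorem}\label{T4}
Suppose Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold and $n=\Theta(T^\theta)$, where $0<\theta<\theta_k$ and $k/(k-2\theta)$ is not an integer. Let $m=\lfloor k/(k-2\theta)\rfloor$. Then $Q(\hat\beta)\to_pm\bar h$, and there is a random set $\mathcal S$ of $m$ units such that
\[
\max_{i\in\mathcal S}\big(|\beta_i-\hat\beta|+\bar h-h_i\big)\to_p0,\qquad \sum_{i\notin\mathcal S}\ell_i(\hat\beta)\to_p0.
\]
In particular, the distance from $\hat\beta$ to $\B^*$ tends to zero in probability.
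\end{theorem}

\begin{remark}
The concentration of the cluster size on one value is the focusing property of scan statistics studied by Penrose (2002). With four or more regressors $m=1$ for every $\theta<1$, so that PMG then reports the coefficient of a single unit.
\end{remark}

\subsection{Limit distribution and inference under heterogeneity}

We now take the benign case in which the heterogeneity is smooth and unrelated to the short-run dynamics.

\begin{assumption}\label{A5}
\textbf{(Independent heterogeneity)} The matrices $A_j(\beta,\eta)$ do not depend on $\beta$, and $\beta_i$ has a density $f$ that is twice continuously differentiable on $\mathbb R^k$.
\end{assumption}

When $k=1$, the criterion resembles a kernel density estimate with bandwidth $T^{-1/2}$. For $\theta<5/2$ this bandwidth is too small for the usual expansion of the first-order condition to apply. The maximizer is instead the highest of many nearly independent local peaks, and its distribution follows from extreme value theory. Let $\omega_j=E\int\kappa_i(c)^j\,dc$, for $j=1,2$.

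\begin{theorem}\label{T5}
Suppose Assumptions \ref{A1}, \ref{A2} and \ref{A5} hold, $k=1$, and $f$ has a unique maximizer $b^*$, with $f''(b^*)<0$. If $n=\Theta(T^\theta)$ with $1/2<\theta<5/2$, then
\[
\left(\frac{n\log T}{\sqrt T}\right)^{1/4}(\hat\beta-b^*)\to_dN\left(0,\ \frac{2\sqrt{f(b^*)\,\omega_2}}{\omega_1|f''(b^*)|\sqrt{5-2\theta}}\right).
\]
\end{theorem}

The conventional standard errors, by contrast, are $o_p(n^{-1/2})$ in the cases covered below. A shift of all the $\beta_i$ by such an amount moves $\hat\beta$ one for one, yet it is statistically undetectable. This leads to our last result.

\begin{theorem}\label{T6}
Suppose Assumptions \ref{A1}, \ref{A2} and \ref{A5} hold and $n=\Theta(T^\theta)$, $\theta>0$, where $k\le2$ or $\theta<1$. Then, for every unit vector $a$ and every fixed critical value $C$,
\[
\sup_{\tau\in\mathbb R}\Pr\Big(|a'\hat\beta-\tau|\le C\sqrt{a'\hat I^{-1}a}\Big)\to0.
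\]
\end{theorem}

\section{An illustration}\label{S3}

Consider (\ref{ardl}) with $\delta_i=\beta_i$, $\Sigma_i=I_k$, $\sigma_i^2=1$, and $\alpha_i=\alpha(\beta_i)$ for a continuous function $\alpha$ with values in $(0,1)$. Then $s_i^2=1/\{\alpha_i(2-\alpha_i)\}$, $\rho_i^2=\alpha_i/2$ and $F_i=0$. Up to constant factors,
\[
\M_1(b)=f(b)\frac{1-\sqrt{1-\alpha(b)/2}}{\sqrt{\alpha(b)\{2-\alpha(b)\}}},\quad \M_2(b)=\frac{f(b)}{2-\alpha(b)},\quad \M_k(b)=\int\frac{f(\beta)\,d\beta}{\{2-\alpha(\beta)\}|\beta-b|^2}\quad(k\ge3).
\]

Suppose first that $k=1$, $\alpha$ is constant, $\beta_i$ has the Beta$(4,10)$ distribution, and $n=T$. The mean coefficient is $2/7$, but PMG converges to the mode, $1/4$. It does so at the rate $T^{1/8}(\log T)^{1/4}$, while its standard error shrinks faster than $T^{-1/2}$.

Next let $k$ be arbitrary, and let $f$ be radially decreasing with a unique mode at zero. Set $\alpha(b)=1/2+\epsilon g(b)$, where $g$ is continuous and has a unique maximum over the support at some $b_1\neq0$. As $\epsilon\downarrow0$, $\M_k$ converges uniformly to a function that is uniquely maximized at zero, whereas $\B^*=\{b_1\}$ for every $\epsilon>0$. For small $\epsilon$, PMG therefore stays near zero when $\theta>\theta_k$, and converges to $b_1$ for every $\theta<\theta_k$ covered by Theorem \ref{T4}. The threshold in Theorem \ref{T3} cannot be lowered, and the estimand depends on the shape of the panel as well as on the population.

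\section{Conclusion}\label{S4}

This paper provides joint limit theory for the PMG estimator. With a common long-run coefficient, its bias is of order $T^{-2}$ and can be removed analytically. With heterogeneous coefficients, it estimates a weighted mode, the maximizer of a potential, or the coefficient of a few strongly adjusting units, depending on the number of regressors and on the relative size of $n$ and $T$. PMG estimates should therefore not be read as average long-run effects, and their small standard errors are no evidence of homogeneity.

The results are asymptotic and are proved for Gaussian panels without drifts or cross-section dependence. The bias formula is for first-order dynamics, and the limit distribution under heterogeneity is for one regressor. Under continuous heterogeneity we have not determined the limit at $\theta=\theta_k$ when $k\ne2$, nor at the isolated values of $\theta$ excluded from Theorem \ref{T4}.

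\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proceedings of the American Mathematical Society} 6, 170--176.
\item Bewley, R. A. (1979). The direct estimation of the equilibrium response in a linear dynamic model. \emph{Economics Letters} 3, 357--361.
\item Chernozhukov, V., D. Chetverikov and K. Kato (2017). Central limit theorems and bootstrap in high dimensions. \emph{Annals of Probability} 45, 2309--2352.
\item Chernozhukov, V., D. Chetverikov, K. Kato and Y. Koike (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Annals of Statistics} 50, 2562--2586.
\item Chudik, A., M. H. Pesaran and R. P. Smith (2023a). Pooled Bewley estimator of long run relationships in dynamic heterogenous panels. arXiv:2311.02196.
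\item Chudik, A., M. H. Pesaran and R. P. Smith (2023b). Revisiting the great ratios hypothesis. \emph{Oxford Bulletin of Economics and Statistics}, doi:10.1111/obes.12571.
\item Chudik, A., M. H. Pesaran and R. P. Smith (2025). Analysis of multiple long-run relations in panel data models. arXiv:2506.02135.
\item Leadbetter, M. R., G. Lindgren and H. Rootz\'en (1983). \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer.
\item Ng, S. and N. Gospodinov (2026). Cross-section estimation of long-run relations using time-compressed data. arXiv:2608.25901.
\item Parzen, E. (1962). On estimation of a probability density function and mode. \emph{Annals of Mathematical Statistics} 33, 1065--1076.
\item Penrose, M. D. (2002). Focusing of the scan statistic and geometric clique number. \emph{Advances in Applied Probability} 34, 739--753.
\item Pesaran, M. H., Y. Shin and R. P. Smith (1999). Pooled mean group estimation of dynamic heterogeneous panels. \emph{Journal of the American Statistical Association} 94, 621--634.
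\item Pesaran, M. H. and R. P. Smith (1995). Estimating long-run relationships from dynamic heterogeneous panels. \emph{Journal of Econometrics} 68, 79--113.
\item Phillips, P. C. B. (1988). Weak convergence of sample covariance matrices to stochastic integrals via martingale approximations. \emph{Econometric Theory} 4, 528--533.
\item Phillips, P. C. B. and H. R. Moon (1999). Linear regression limit theory for nonstationary panel data. \emph{Econometrica} 67, 1057--1111.
\item Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Annals of Statistics} 9, 1135--1151.
\end{list}}

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Mathematical derivations}

Section \ref{SA1} fixes notation and states the published results that we use. Section \ref{SA2} establishes six lemmas, and Section \ref{SA3} proves the theorems. Assumptions \ref{A1}--\ref{A2} and $n=\Theta(T^\theta)$ are maintained throughout.

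\subsection{Notations and definitions}\label{SA1}

The subscript $i$ is dropped when a single unit is considered, and a tilde on a time series denotes deviations from its time average. Since the regressions contain an intercept, we set $\mu_i=0$ and $x_{i0}=0$. Let $D=1+\operatorname{diam}\B$.

We write $Y=\Os(r_T)$ if, for every $q\ge1$, there are $K$ and $T_0$ such that $E(|Y|^q\mid\beta,\eta)\le Kr_T^q$ for all $T\ge T_0$ and all $(\beta,\eta)$. These orders multiply, by H\"older's inequality. If $Y_i=\Os(r_T)$, then $n^{-1}\sum_i|Y_i|=O_p(r_T)$ and $\max_i|Y_i|=o_p(r_TT^\epsilon)$ for every $\epsilon>0$.

Because $\Delta y_t=\beta'u_t+\Delta\xi_t$, we may replace $\Delta y$ by $\Delta\xi$ throughout the unit's regression. Let $M$ be the $T\times T$ projection off the intercept and $w_t$, and let $e$, $z$ and $X$ be the images under $M$ of the observations on $\Delta\xi_t$, $\xi_{t-1}$ and $x_{t-1}'$. Then $RSS(b)$ is obtained by regressing $e$ on $z+X(\beta-b)$. Define
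\[
S=T^{-1}(e,z,T^{-1/2}X)'(e,z,T^{-1/2}X)=\begin{pmatrix}S_{ee}&S_e'\\S_e&P\end{pmatrix},\qquad P^*=P-S_eS_e'/S_{ee}.
\]
With $\bar c=(1,c')'$,
\begin{equation}
\ell(b)=\phi\big(\sqrt T(\beta-b)\big),\qquad \phi(c)=\log\frac{\bar c'P\bar c}{\bar c'P^*\bar c}.\label{ratio}
\end{equation}
The matrix $S$ depends on the data only through $\{\zeta_t\}$. Also put $F_T=T^{-1}\sum_t\tilde x_{t-1}e_t^\circ$.

By the Beveridge--Nelson decomposition, $x_t$ equals $\Omega^{1/2}$ times a standard Gaussian random walk, plus a term that is $\Os(1)$. Filling in the walk with Brownian bridges, we construct for each $T$ a standard Brownian motion $B$, independent of $(\beta,\eta)$, such that the walk equals $\sqrt TB(t/T)$. We use this $B$ to define $W$ and $\kappa$. Their distribution does not depend on $T$, and
\begin{equation}
T^{-2}\sum_t\tilde x_{t-1}\tilde x_{t-1}'=W+\Os(T^{-1/2}).\label{couple}
\end{equation}
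For fixed $(\beta,\eta)$, $(F_T,W)$ converges in distribution to $(F,W)$ (Phillips, 1988). Assumption \ref{A1} implies that $s^2$, $\sigma_e^2$, $1-\rho^2$ and the eigenvalues of $\Omega$ lie in $[1/K,K]$ and are continuous in $\beta$.

The proof of Theorem \ref{T5} uses three further results.
\begin{enumerate}
\item[(G1)] (Chernozhukov, Chetverikov and Kato, 2017, Proposition 2.1.) Let $Y_1,\dots,Y_n$ be IID centered vectors in $\mathbb R^N$, $N\ge3$, whose coordinates are bounded by $B_n\ge1$ and have variances in $[1/2,2]$. The probability of any rectangle under $n^{-1/2}\sum_iY_i$ is within $K\{B_n^2\log^7(Nn)/n\}^{1/6}$ of its probability under the centered Gaussian law with the same covariance matrix.
\item[(G2)] (Chernozhukov, Chetverikov, Kato and Koike, 2022, Proposition 2.1.) If two centered Gaussian vectors in $\mathbb R^N$, one with unit variances, have covariance matrices that differ entrywise by at most $\Delta$, then their distribution functions differ by at most $K\Delta^{1/2}\log N$.
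\item[(G3)] (Leadbetter, Lindgren and Rootz\'en, 1983, Sections 8.2 and 9.2.) Let $Z$ be a stationary Gaussian process with continuously differentiable paths, mean zero, unit variance, $\operatorname{Var}Z'(0)=\lambda_2>0$, and covariance $o(1/\log\tau)$ at lag $\tau\to\infty$. Let $\Lambda\to\infty$, and define $\bar L$ by $\Lambda\lambda_2^{1/2}e^{-\bar L^2/2}=2\pi$. For disjoint bounded intervals $J_1,\dots,J_l$,
\[
\Pr\Big(\bar L\big\{\sup_{x\in J_j}Z(\Lambda x)-\bar L\big\}\le y_j\text{ for all }j\Big)\to\prod_{j}\exp(-|J_j|e^{-y_j}).
\]
The expected number of upcrossings of a level $y$ per unit time is $\lambda_2^{1/2}e^{-y^2/2}/(2\pi)$ (Rice's formula).
\end{enumerate}

\subsection{Lemmas: Statements and proofs}\label{SA2}

\begin{lemma}\label{Lmom}
Given $(\beta,\eta)$, let $\varsigma_t$ and $\varsigma_t^*$, $t=1,\dots,T$, be centered scalars that are jointly Gaussian with $\{u_t\}$. Suppose all covariances among $\varsigma$, $\varsigma^*$ and $u$ at dates $t$ and $t'$ are bounded by $K\varrho_1^{|t-t'|}$, with $\varrho_1<1$. Then
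\[
T^{-1}\sum_t\tilde\varsigma_t\tilde\varsigma_t^*=T^{-1}\sum_tE(\varsigma_t\varsigma_t^*\mid\beta,\eta)+\Os(T^{-1/2}),\qquad T^{-1}\sum_t\tilde x_{t-1}\varsigma_t=\Os(1).
\]
\end{lemma}

\begin{proof}
All $L^q$ norms of a Gaussian polynomial of degree two are comparable, so it suffices to bound second moments. The time averages of $\varsigma_t$ and $\varsigma_t^*$ are $\Os(T^{-1/2})$, and by Isserlis' formula the variance of $\sum_t\varsigma_t\varsigma_t^*$ is at most $KT$. Next, $E|\tilde x_t|^2\le KT$ and $|E(\tilde x_t\varsigma_{t'})|\le K$. Hence $\sum_t\tilde x_{t-1}\varsigma_t$ has mean $O(T)$ and, by the same formula, variance $O(T^2)$.
\end{proof}

\begin{lemma}\label{Linv}
Let $g_t=(u_t',\dots,u_{t-p+1}',\xi_t,\dots,\xi_{t-p},T^{-1/2}x_{t-1}')'$ and $G=T^{-1}\sum_t\tilde g_t\tilde g_t'$. Then $G$, $G^{-1}$, $S$, $S^{-1}$, $W$ and $W^{-1}$ are $\Os(1)$.
\end{lemma}

\begin{proof}
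The bound on $G$ follows from Lemma \ref{Lmom} and (\ref{couple}). Fix an integer $J$ and a unit vector $a=(a_1',a_2')'$, where $a_2$ multiplies $T^{-1/2}x_{t-1}$. We claim that, for large $T$,
\begin{equation}
\Pr(a'Ga\le\epsilon\mid\beta,\eta)\le K_J\epsilon^{J/2}\quad\text{for all }\epsilon>0.\label{small}
\end{equation}
The covariance matrix of any finite stretch of $\{\zeta_t\}$ exceeds $K^{-1}$ times the identity. The stretch is therefore the sum of a Gaussian white noise and an independent Gaussian vector. The event in (\ref{small}) is a symmetric convex set, so by Anderson's (1955) inequality it suffices to prove the claim when $\zeta_t\sim IIDN(0,I)$.

Take $J$ blocks of $l=\lfloor T/J\rfloor-p$ consecutive dates, separated by gaps of $p$ dates. Let $Y_j$ be $T^{-1}$ times the sum of squared deviations of $a'g_t$ from its average within block $j$. The level of $x_t$ at the start of a block cancels, so the $Y_j$ are independent. Also $a'Ga\ge\sum_jY_j$, and for large $T$
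\[
EY_j=|a_1|^2\frac lT+|a_2|^2\frac{l^2}{6T^2}+O(T^{-1/2})\ge\frac1{7J^2}.
\]
Each $Y_j$ is a nonnegative combination of independent $\chi_1^2$ variables, so $Ee^{-Y_j/\epsilon}\le(1+2EY_j/\epsilon)^{-1/2}$. Markov's inequality applied to $e^{-a'Ga/\epsilon}$ gives (\ref{small}).

Let $N$ be the dimension of $G$, and take an $\epsilon^2$-net of the unit sphere with at most $K\epsilon^{-2N}$ points, for $\epsilon<1$. If $\lambda_{\min}(G)\le\epsilon$ and $|G|\le1/\epsilon$, then $a'Ga\le3\epsilon$ at some point of the net. Thus, for any $q$ and $J$,
\[
\Pr(\lambda_{\min}(G)\le\epsilon\mid\beta,\eta)\le K\epsilon^q+K\epsilon^{J/2-2N},
\]
and $G^{-1}=\Os(1)$. The matrix $S$ is a Schur complement in a fixed nonsingular transform of $G$, and inherits both bounds. So does $W$, by (\ref{couple}) and Fatou's lemma.
\end{proof}

\begin{lemma}\label{Lunit}
There is a random variable $R\ge1$ with $R=\Os(1)$ such that:
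\begin{enumerate}
\item[(a)] $\sup_c|\phi(c)-\kappa(c)|+|\nabla^2\phi(0)-\nabla^2\kappa(0)|\le RT^{-1/2}$;
\item[(b)] $R$ bounds the norms of $S$, $S^{-1}$, $W$, $W^{-1}$ and $F_T$, and of all derivatives of $\phi$ of orders one to three;
\item[(c)] $0\le\kappa(c)\le R/(1+|c|^2)$ for all $c$, and $0\le\phi(c)\le R/(1+|c|^2)$ for $|c|\le D\sqrt T$;
\item[(d)] for $1\le|c|\le D\sqrt T$ and $d=c/\sqrt T$,
\[
\left|\phi(c)-\frac{(\rho\sigma_es+d'F_T)^2}{\sigma_e^2\,c'Wc}\right|\le R\big(|c|^{-4}+T^{-1/2}|c|^{-2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We enlarge $R$ as needed. Since $e=Me^\circ$ and $z=Mz^\circ$, and $e_t^\circ$ and $z_t^\circ$ are uncorrelated with $w_t$, Lemmas \ref{Lmom}--\ref{Linv} and (\ref{couple}) give $X'e/T=F_T+\Os(T^{-1/2})$, $F_T=\Os(1)$, $X'z/T=\Os(1)$, and
\[
S=S^\circ+\Os(T^{-1/2}),\qquad S^\circ=\begin{pmatrix}\sigma_e^2&\rho\sigma_es&0\\\rho\sigma_es&s^2&0\\0&0&W\end{pmatrix}.
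\]
Formula (\ref{ratio}), with $S^\circ$ in place of $S$, gives $\kappa$. The eigenvalues of $P$ and $P^*$ lie between the extreme eigenvalues of $S$, which yields (b). For positive definite $P_1$ and $P_2$,
\[
\left|\log\frac{\bar c'P_1\bar c}{\bar c'P_2\bar c}\right|\le|P_1-P_2|\max(|P_1^{-1}|,|P_2^{-1}|),
\]
which yields the first bound in (a). The second holds because $\nabla^2\phi(0)$ is a rational function of $S$ whose denominators are powers of $S_{ee}$, $P_{11}$ and $P^*_{11}$, all at least $1/R$.

Next write $\phi(c)=\log(1+\iota)$, where
\[
\iota=\frac{(e'z/T+d'X'e/T)^2}{S_{ee}\,\bar c'P^*\bar c}.
\]
For $|d|\le D$ the numerator is at most $R$, and the denominator is at least $(1+|c|^2)/R$. This proves (c) for $\phi$, and the bound on $\kappa$ is immediate. For (d), note that $|\phi-\iota|\le\iota^2\le R|c|^{-4}$, and that $(e'z/T+d'X'e/T)^2/S_{ee}$ is within $RT^{-1/2}$ of $(\rho\sigma_es+d'F_T)^2/\sigma_e^2$. Finally, $\bar c'P^*\bar c$ and $c'Wc$ both exceed $|c|^2/R$, and they differ by at most $R(1+T^{-1/2}|c|^2)$.
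\end{proof}

\begin{lemma}\label{Lscore}
Under Assumption \ref{A3}, $\psi_i=\Os(1)$, $\operatorname{Var}(\psi_i)\to H$, and $E\psi_i=\Gamma/T+O(T^{-3/2})$.
\end{lemma}

\begin{proof}
Expectations are conditional on the parameters until the last line. Put $\lambda=1-\alpha$ and $v=(v_1,\dots,v_T)'$, so that $\xi_t=\lambda\xi_{t-1}+\gamma'u_t+v_t$ and $e=-\alpha z+Mv$. Fix a unit vector $a$, and define
\[
\mathbf x=Xa,\quad \vartheta=\frac{\mathbf x'z}{z'z},\quad \mathbf q=\mathbf x-\vartheta z,\quad \chi=\frac{z'v}{z'z},\quad U=RSS(\beta)=v'Mv-\chi^2z'z.
\]
The estimated speed of adjustment at $b=\beta$ is $\alpha-\chi$. Differentiating $RSS(b)$ gives
\[
a'\psi=g\,v'\mathbf q,\qquad g=(\alpha-\chi)/U.
\]
By Lemmas \ref{Lmom}--\ref{Linv}, $\chi=\Os(T^{-1/2})$, $\vartheta=\Os(1)$ and $Tg=\alpha/\sigma^2+\Os(T^{-1/2})$. Hence $\psi=\alpha\sigma^{-2}T^{-1}\sum_t\tilde x_{t-1}v_t+\Os(T^{-1/2})$. The leading term has mean zero and variance $\alpha^2\Sigma/(6\sigma^2)+O(T^{-1})$, which proves the first two claims.

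For the mean, condition also on $\{u_t\}$ and $\xi_0$. Then $v\sim N(0,\sigma^2I_T)$, $M$ and $\mathbf x$ are fixed, and $\partial z/\partial v'=ML$, where $L_{tj}=\lambda^{t-1-j}1\{j<t\}$. The field $g\mathbf q$ is rational in $v$. It and its derivatives are integrable for large $T$, because $z'z$ and $U$ exceed $T/R$. A rational function that is integrable along a line has no pole on that line. Gaussian integration by parts (Stein, 1981) therefore applies:
\begin{equation}
E(a'\psi)=\sigma^2E(g\operatorname{div}\mathbf q+\partial_{\mathbf q}g),\label{stein}
\end{equation}
where $\partial_{\mathbf q}$ is the derivative with respect to $v$ in the direction $\mathbf q$. Using $z'\mathbf q=0$,
\begin{align}
\operatorname{div}\mathbf q&=-\vartheta\operatorname{tr}(ML)-\frac{\mathbf x'Lz}{z'z}+2\vartheta\frac{z'Lz}{z'z},\label{div}\\
\partial_{\mathbf q}\chi&=\frac{v'ML\mathbf q-2\chi z'L\mathbf q}{z'z},\qquad \partial_{\mathbf q}U=2v'\mathbf q-2\chi(Mv-\chi z)'L\mathbf q.\label{dir}
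\end{align}

Let $C_T=T^{-1}\sum_ta'\tilde x_{t-1}\tilde\xi_{t-1}$. Multiplication by $L$ or $L'$ preserves the covariance condition of Lemma \ref{Lmom}. The coefficients in the regressions of $\xi_{t-1}$ and $v_t$ on $(1,u_t)$ are $\Os(T^{-1/2})$, and the slopes in that of $a'x_{t-1}$ are $\Os(1)$. Moreover, $L$ is strictly lower triangular, and $u_t$ and $v_t$ are uncorrelated with variables dated before $t$. Lemma \ref{Lmom} thus shows that $z'L\mathbf x$, $v'ML\mathbf x$ and $v'\mathbf x$ are $\Os(T)$, and that, with errors $\Os(T^{-1/2})$,
\[
\operatorname{tr}(ML)\approx-\frac1\alpha,\quad \frac{z'Lz}T\approx\frac{\lambda s^2}{1-\lambda^2},\quad \frac{v'MLz}T\approx0,\quad \vartheta\approx\frac{C_T}{s^2},\quad \frac{\mathbf x'Lz}T\approx\frac1T\sum_j\tilde\xi_{j-1}\sum_{t>j}\lambda^{t-1-j}a'\tilde x_{t-1}.
\]
The last inner sum equals $(1-\lambda^{T-j})a'\tilde x_{j-1}/\alpha$ plus a combination of $u_j,u_{j+1},\dots$ with geometrically declining weights, and this combination is uncorrelated with $\xi_{j-1}$. Hence $\mathbf x'Lz/T=C_T/\alpha+\Os(T^{-1/2})$. The first two terms of (\ref{div}) therefore cancel to this order, and (\ref{div})--(\ref{dir}) give
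\[
T(g\operatorname{div}\mathbf q+\partial_{\mathbf q}g)=\frac{2\alpha\lambda C_T}{\sigma^2(1-\lambda^2)s^2}-\frac{v'ML\mathbf x}{Ts^2\sigma^2}-\frac{2\alpha\,v'\mathbf x}{T\sigma^4}+\Os(T^{-1/2}).
\]
The second and third terms have mean zero, since $M$ and $\mathbf x$ are independent of $v$. For the first,
\[
E(a'x_{t-1}\xi_{j-1})=\frac{a'\Sigma\gamma}\alpha\big(\lambda^{\max(j-t,0)}-\lambda^{j-1}\big).
\]
Subtracting the average over all $(t,j)$ from the average over $t=j$ gives $EC_T=a'\Sigma\gamma/(2\alpha)+O(T^{-1})$. Substitute this in (\ref{stein}), use $(1-\lambda^2)s^2=\sigma^2+\gamma'\Sigma\gamma$, and average over the parameters.
\end{proof}

\begin{lemma}\label{Lconc}
Let $K_0=\bar h+1$ and $V_T\ge n\sup_{b\in\B}E\ell_i(b)^2$. If $t_T\ge1$ and $t_T\log(1+K_0t_T/V_T)/\log T\to\infty$, then
\[
\Pr\Big(\sup_{b\in\B}|Q(b)-EQ(b)|>2t_T\Big)\to0.
\]
\end{lemma}

\begin{proof}
Let $\bar\ell_i=\min(\ell_i,K_0)$ and $\bar Q=\sum_i\bar\ell_i$. By Lemma \ref{Lunit}(a), $\sup_b\ell_i(b)\le h_i+R_iT^{-1/2}$. Hence $Q=\bar Q$ with probability tending to one, and $\sup_b|EQ-E\bar Q|=O(T^{-q})$ for every $q$. By Lemma \ref{Lunit}(b), $\bar Q-E\bar Q$ has a Lipschitz constant that is $O_p(n\sqrt T)$. It is therefore enough to consider a grid whose size is a power of $T$. At each point of the grid, Bennett's inequality gives
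\[
\Pr(|\bar Q-E\bar Q|>t_T)\le2\exp\Big\{-\frac{t_T}{2K_0}\log\Big(1+\frac{K_0t_T}{V_T}\Big)\Big\},
\]
which is smaller than any power of $T$.
\end{proof}

\begin{lemma}\label{Lmean}
Under Assumption \ref{A4}, $\M_k$ is continuous and $E\ell_i(b)/a_T\to\M_k(b)$ uniformly on $\B$. Also, $\sup_{b\in\B}E\ell_i(b)^2$ is $O(T^{-1/2})$ if $k=1$ and $O(T^{-1})$ if $k\ge2$.
\end{lemma}

\begin{proof}
The last statement follows by integrating the square of the bound in Lemma \ref{Lunit}(c) against the bounded density $f$. For the rest, it suffices to show that $E\ell_i(b_T)/a_T\to\M_k(b)$ whenever $b_T\to b$ in $\B$.

Let $k=1$. Then
\[
\sqrt TE\ell_i(b_T)=\int f(b_T+c/\sqrt T)\,E\big[\phi(c)\mid\beta=b_T+c/\sqrt T\big]\,dc.
\]
By Lemma \ref{Lunit}(a) and (c), the integrand is at most $K/(1+c^2)$ and converges to $f(b)E[\kappa(c)\mid\beta=b]$. It remains to note that $\int\kappa(c)\,dc=2\pi s(1-\sqrt{1-\rho^2})W^{-1/2}$.

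Let $k=2$, and write $d=\beta-b_T$. The region $|d|\le T^{-1/2}$ contributes $O(T^{-1})$ to $E\ell_i(b_T)$. On $T^{-1/2}\le|d|\le D$, Lemma \ref{Lunit}(d) shows that $\ell_i(b_T)$ differs from $\rho^2s^2/(Td'Wd)$ by at most an $\Os(1)$ multiple of
\[
T^{-2}|d|^{-4}+T^{-3/2}|d|^{-2}+T^{-1}|d|^{-1},
\]
whose integral over this region is $O(T^{-1})$. The region $|d|\ge1$ also contributes $O(T^{-1})$. On the remainder substitute $d=T^{-t/2}\varpi$, with $0<t<1$ and $\varpi$ on the unit circle. This gives
\[
E\ell_i(b_T)=\frac{\log T}{2T}\int_0^1\!\!\int f(b_T+d)\,E\Big[\frac{\rho^2s^2}{\varpi'W\varpi}\,\Big|\,\beta=b_T+d\Big]d\varpi\,dt+O(T^{-1}).
\]
The result follows by bounded convergence and $\int(\varpi'W\varpi)^{-1}d\varpi=2\pi(\det W)^{-1/2}$.

Let $k\ge3$. For fixed $(\beta,\eta)$ with $\beta\ne b$, Lemma \ref{Lunit}(d) shows that $T\ell_i(b_T)$ converges in distribution to the ratio that appears in $\M_k(b)$. By part (c), $T\ell_i(b_T)\le R|\beta-b_T|^{-2}$, which is bounded in $L^{5/4}$ because $f$ is bounded and $k\ge3$. The expectations therefore converge.
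\end{proof}

\subsection{Proofs of the theorems}\label{SA3}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\hat c=\sqrt T(\beta-\hat\beta)$ and $\bar\phi=n^{-1}\sum_i\phi_i$. For $\epsilon>0$, the variables $h_i-\sup_{|c|\ge\epsilon}\kappa_i(c)$ are IID, bounded and positive, with a law that does not depend on $T$. By Lemma \ref{Lunit}(a), $\bar\phi(0)-\sup_{|c|\ge\epsilon}\bar\phi(c)$ is bounded away from zero in probability. Hence $\hat c\to_p0$.

Now $\nabla\phi_i(0)=-2T^{-1/2}\psi_i$, $\nabla^2\kappa_i(0)=-2\alpha_i^2W_i/\sigma_i^2$, and $E(W_i\mid\eta_i)=\Sigma_i/6$. By Lemma \ref{Lunit}(a)--(b), the first-order condition reads
\[
\big[H+O_p(T^{-1/2}+n^{-1/2}+|\hat c|)\big]\hat c=-T^{-1/2}n^{-1}\sum_i\psi_i.
\]
By Lemma \ref{Lscore} the right side is $o_p(T^{-1/2})$. So is $\hat c$, and (\ref{expand}) follows. The same lemma and Lyapunov's theorem give $n^{-1/2}\sum_i(\psi_i-E\psi_i)\to_dN(0,H)$. Substituting in (\ref{expand}) yields the expansion of $\hat\beta$.

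With probability tending to one, $|\hat\beta-\beta|\le1/T$. Uniformly over $|b-\beta|\le1/T$, the demeaned regressor $y_{i,t-1}-b'x_{i,t-1}$ is within $\Os(T^{-1/2})$ of $\tilde\xi_{i,t-1}$ in root mean square. By Lemmas \ref{Lmom}--\ref{Linv}, the estimates of $\alpha_i$, $\delta_i$, $\sigma_i^2$, $\sigma_i^{-2}$ and $\Sigma_i$ computed at such $b$ then have errors that are uniformly $\Os(T^{-1/2})$. Hence $\hat I/(nT^2)=H+O_p(T^{-1/2}+n^{-1/2})$, and
\[
\hat\beta-\tilde\beta=T^{-2}\big[H^{-1}\Gamma+O_p(T^{-1/2}+n^{-1/2})\big].
\]
The remaining claims follow, since $T\sqrt n\,T^{-5/2}\to0$ when $\theta<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{Lconc}, with $V_T=Kn$ and $t_T=\epsilon n$, gives $\sup_b|Q-EQ|/n\to_p0$. By Lemma \ref{Lunit}(a), $\liminf E\ell_i(b_0)\ge\M_0(b_0)$. If $b_T\to b$, then $\limsup E\ell_i(b_T)\le\M_0(b)$, by part (a) on $\{\beta_i=b\}$ and by part (c) and dominated convergence on $\{\beta_i\ne b\}$. By compactness, $\limsup_T\sup_{|b-b_0|\ge\epsilon}E\ell_i(b)<\M_0(b_0)$ for each $\epsilon>0$, and consistency follows.
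\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Lemma \ref{Lconc} with $t_T=\epsilon na_T$ and the bound on $V_T$ given by Lemma \ref{Lmean}. If $\theta>\theta_k$, then $t_T$ grows like a power of $T$ and $t_T/V_T$ is bounded away from zero. If $k=2$ and $\theta=1$, then $t_T$ is of order $\log T$ and $t_T/V_T\to\infty$. In both cases $\sup_b|Q-EQ|=o_p(na_T)$. Lemma \ref{Lmean} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The definition of $m$ gives $(m+1)\theta<mk/2$ and $m\theta>(m-1)k/2$. Fix $\epsilon\in(0,1/4)$ such that
\[
(m+1)\theta<mk(\tfrac12-\epsilon),\qquad m\theta>(m-1)k(\tfrac12+\epsilon),\qquad \epsilon<\theta_k-\theta.
\]
We work on the event $\max_iR_i\le T^\epsilon$, whose probability tends to one.

Let $r_0=T^{-1/2+\epsilon}$. The probability that some ball of radius $r_0$ contains $m+1$ of the $\beta_i$ is at most $Kn^{m+1}r_0^{km}\to0$. Let $r_j=2^jr_0$. A Chernoff bound, applied to the cubes of a grid of side $r_j$, shows that with probability tending to one every ball of radius $2r_j$ contains at most $K(nr_j^k+\log T)$ of the $\beta_i$, for all $r_j\le D$. By Lemma \ref{Lunit}(c), uniformly in $b\in\B$,
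\begin{equation}
\sum_{i:|\beta_i-b|>r_0}\ell_i(b)\le KT^\epsilon\sum_{j:r_j\le D}\frac{nr_j^k+\log T}{Tr_j^2}\le KT^\epsilon\big(na_T+T^{-2\epsilon}\log T\big)\to0.\label{far}
\end{equation}
At most $m$ units are left, and each satisfies $\ell_i(b)\le h_i+T^{\epsilon-1/2}$. Hence $Q(\hat\beta)\le m\bar h+o_p(1)$.

For the reverse inequality fix $\epsilon_1>0$, and cover $\B$ by $J=\Theta(T^{k(1/2+\epsilon)})$ disjoint cubes of side $T^{-1/2-\epsilon}$. Let $p_j$ be the probability that $\beta_i$ lies in cube $j$ and $h_i>\bar h-\epsilon_1$. Then $p_j\le K/J$, and $\sum_jp_j$ is a positive constant. Let $N$ count the sets of $m$ units that lie in a common cube and all have $h_i>\bar h-\epsilon_1$. By Jensen's inequality, $EN=\binom nm\sum_jp_j^m\ge n^mJ^{1-m}/K\to\infty$. Classifying pairs of such sets by the size $l$ of their intersection, and using $n<J$,
\[
\frac{\operatorname{Var}N}{(EN)^2}\le K\sum_{l=1}^mn^{-l}J^{l-1}\le Kn^{-m}J^{m-1}\to0.
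\]
Thus such a set exists with probability tending to one. Let $b$ be the coefficient of one of its members. Since $\kappa_i(c)\ge h_i-KR_i|c|^2$, each member has $\ell_i(b)\ge\bar h-\epsilon_1-KT^{-\epsilon}-T^{\epsilon-1/2}$. All other terms of $Q(b)$ are nonnegative, and $\epsilon_1$ is arbitrary, so $Q(\hat\beta)\to_pm\bar h$.

Let $\mathcal S$ consist of the units with $|\beta_i-\hat\beta|\le r_0$. In view of (\ref{far}), the limit $m\bar h$ can be reached only if $\mathcal S$ has exactly $m$ members, with probability tending to one, and their $h_i$ tend to $\bar h$. The last claim follows because the support of $(\beta_i,h_i)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Under Assumption \ref{A5}, $\phi_i$ and $\kappa_i$ are independent of $\beta_i$. Put
\[
\nu=\frac n{\sqrt T},\quad \sigma_*^2=f(b^*)\omega_2,\quad L_T=\tfrac12\sqrt{(5-2\theta)\log T},\quad r_T^2=\frac{\sigma_*}{\omega_1|f''(b^*)|\sqrt\nu L_T},\quad \Lambda=\sqrt Tr_T.
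\]
Then $\Lambda\to\infty$ and $2\log\Lambda\sim L_T^2$. We must show that $\hat x=(\hat\beta-b^*)/r_T\to_dN(0,1)$.

\emph{Step 1: localization.} We have $EQ(b)=\nu m_T(b)$, where $m_T(b)=\int f(b+c/\sqrt T)E\phi(c)\,dc$. Differentiating under the integral, and using Lemma \ref{Lunit}(a), (c) and $f'(b^*)=0$, we obtain $m_T''\to\omega_1f''$ uniformly on $\B$ and $|m_T'(b^*)|\le K\log T/\sqrt T$. By Theorem \ref{T3}, $\hat\beta\to_pb^*$, and by Lemma \ref{Lconc}, $\sup_b|Q-EQ|=O_p(\sqrt\nu\log T)$. The inequality $Q(\hat\beta)\ge Q(b^*)$ then gives
\[
(\hat\beta-b^*)^2=O_p\big(\nu^{-1/2}\log T+T^{-1}\log^2T\big).
\]
Since $\theta<5/2$, it follows that $|\hat\beta-b^*|\le\epsilon_T=\nu^{-1/4}\log T$ with probability tending to one. On that event $\hat x$ maximizes $L_TY_T(x)-g_T(x)$ over $I_T=\{x:|x|\le\epsilon_T/r_T\}$, where
\[
Y_T(x)=\frac{(Q-EQ)(b^*+r_Tx)}{\sigma_*\sqrt\nu},\qquad g_T(x)=\frac{L_T\sqrt\nu}{\sigma_*}\{m_T(b^*)-m_T(b^*+r_Tx)\}.
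\]
The intervals $I_T$ expand to the whole line. Uniformly on $I_T$,
\begin{equation}
g_T(x)=\{1+o(1)\}x^2/2+o(1)|x|,\label{drift}
\end{equation}
because $L_T\sqrt\nu\,r_T\log T/\sqrt T\to0$ when $\theta<5/2$.

\emph{Step 2: a Gaussian problem.} Let $Z$ be a centered stationary Gaussian process with covariance function $r_Z(\tau)=\omega_2^{-1}E\int\kappa(c)\kappa(c+\tau)\,dc$. By (\ref{kernel}) and the moment bounds on $W$ and $W^{-1}$, $r_Z(\tau)\le K/(1+\tau^2)$ and $E\int(\kappa'^2+\kappa''^2)<\infty$. Hence $Z$ satisfies the conditions of (G3), and $\bar L\sim L_T$. Fix $x_0$, and let $Z^-$ and $Z^+$ be the suprema of $L_T\{Z(\Lambda x)-\bar L\}-g_T(x)$ over the parts of $I_T$ to the left and to the right of $x_0$. We claim that
\begin{equation}
\Pr(Z^-\le y_1,Z^+\le y_2)\to\exp\Big(-e^{-y_1}\int_{-\infty}^{x_0}e^{-x^2/2}dx-e^{-y_2}\int_{x_0}^\infty e^{-x^2/2}dx\Big).\label{gumbel}
\end{equation}
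If $x$ is restricted to $[-A,A]$, the corresponding statement follows from (G3) and (\ref{drift}) by bounding $x^2/2$ above and below by step functions. By Rice's formula, the probability that $L_T\{Z(\Lambda x)-\bar L\}$ exceeds $y\ge0$ somewhere on a given unit interval is at most $Ke^{-y/2}$ for large $T$. By (\ref{drift}), the range $|x|>A$ therefore changes the probability in (\ref{gumbel}) by at most $K\sum_{j\ge A-1}e^{-j^2/8}$, for large $A$. Letting $A\to\infty$ proves (\ref{gumbel}).

\emph{Step 3: comparison.} Take a grid in $I_T$ that contains $x_0$ and has mesh $T^{-q}$, with $q$ large. The Lipschitz constants of $Y_T$, $g_T$ and $Z(\Lambda\,\cdot)$ on $I_T$ are bounded in probability by a fixed power of $T$. Restricting the suprema to the grid therefore changes them by $o_p(1)$. As in Lemma \ref{Lconc}, we may also replace $\ell_i$ by $\bar\ell_i$.

For $b$ and $b'$ within $\epsilon_T$ of $b^*$, and $\tau=\sqrt T(b-b')$,
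\[
\sqrt TE[\ell_i(b)\ell_i(b')]=\int f(b+c/\sqrt T)E[\phi(c)\phi(c+\tau)]\,dc=\sigma_*^2r_Z(\tau)+O\Big(\epsilon_T+\frac{\log T}{\sqrt T}\Big).
\]
Indeed, replacing $\phi$ by $\kappa$ costs $O(T^{-1/2})$ by Lemma \ref{Lunit}(a) and (c), and replacing $f(b+c/\sqrt T)$ by $f(b^*)$ costs at most $K\int\min(1,\epsilon_T+|c|/\sqrt T)(1+c^2)^{-1}dc$. Also $\sqrt TE\ell_i(b)E\ell_i(b')=O(T^{-1/2})$. The covariances of $Y_T(x)$ and $Z(\Lambda x)$ thus differ uniformly by at most a negative power of $T$.

On the grid, $Y_T$ is $n^{-1/2}$ times a sum of the IID vectors with coordinates $T^{1/4}(\bar\ell_i-E\bar\ell_i)/\sigma_*$. These are bounded by $B_n=KT^{1/4}$, and $B_n^2/n=K/\nu$ is a negative power of $T$. The event in (\ref{gumbel}) is a rectangle on the grid. By (G1) and (G2), (\ref{gumbel}) therefore holds with $Y_T(x)$ in place of $Z(\Lambda x)$.

The limit in (\ref{gumbel}) is the law of two independent Gumbel variables. The first exceeds the second with probability $\int_{-\infty}^{x_0}e^{-x^2/2}dx/\sqrt{2\pi}$, and ties have probability zero. This is therefore the limit of $\Pr(\hat x\le x_0)$.
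\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
We first note that
\begin{equation}
TQ(\hat\beta)/n\to_p\infty.\label{big}
\end{equation}
If $\theta<1$, this holds because $Q(\hat\beta)\ge\ell_1(\beta_1)=h_1+o_p(1)$. If $\theta\ge1$ and $k\le2$, it follows from Theorem \ref{T3}, since $Ta_T\to\infty$.

Let $d_i=\beta_i-\hat\beta$. The least squares formulas give
\[
\frac{\hat\alpha_i^2}{\hat\sigma_i^2}=\frac{T(e^{\ell_i(\hat\beta)}-1)}{|z_i+X_id_i|^2}\ge\frac{\ell_i(\hat\beta)}{R_i(1+T|d_i|^2)}\ge\frac{\ell_i(\hat\beta)^2}{R_i^2},
\]
by Lemma \ref{Lunit}(b)--(c). Also $\lambda_{\min}(X_i'X_i)\ge T^2/R_i$. By the Cauchy--Schwarz inequality, $\lambda_{\min}(\hat I)\ge T^2Q(\hat\beta)^2/\sum_iR_i^3$, and (\ref{big}) gives $\lambda_{\min}(\hat I)/n\to_p\infty$. There is thus a non-random $\epsilon_T=o(n^{-1/2})$ such that $C(a'\hat I^{-1}a)^{1/2}\le\epsilon_T$ with probability tending to one.

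Now add $\Delta_Ta$ to every $\beta_i$, where $\Delta_T=o(n^{-1/2})$, keeping the $\zeta_{it}$ fixed. By (\ref{ratio}), $Q(b)$ becomes $Q(b-\Delta_Ta)$. By Lemma \ref{Lunit}(c), $Q(b)=O_p(n/T)$ uniformly over the points within distance one of $\B$ that are outside any fixed neighborhood of the support. By (\ref{big}), the maximizers of $Q$ over $\B$ and over $\B-\Delta_Ta$ then coincide with probability tending to one. On that event the estimator becomes $\hat\beta+\Delta_Ta$.

Since $f$ is nonnegative with bounded second derivatives, $|\nabla f|^2\le Kf$, so $\sqrt f$ is Lipschitz. The Hellinger distance between $f$ and its shift is therefore $O(\Delta_T)$, and the total variation distance between the laws of $(\beta_i,\{\zeta_{it}\})_{i\le n}$ before and after the shift is $O(\sqrt n\Delta_T)\to0$. It follows that the laws of $\hat\beta$ and $\hat\beta+\Delta_Ta$ are at total variation distance $o(1)$.

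Fix $J$, and take $\Delta_T=3j\epsilon_T$ for $j=1,\dots,J$. The events $\{|a'\hat\beta+3j\epsilon_T-\tau|\le\epsilon_T\}$ are disjoint, and each has probability $\Pr(|a'\hat\beta-\tau|\le\epsilon_T)+o(1)$, uniformly in $\tau$. Hence $\limsup\sup_\tau\Pr(|a'\hat\beta-\tau|\le\epsilon_T)\le1/J$. Since $J$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
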